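\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\PIE}{\textsc{Proper Interval Editing}}
\newcommand{\PID}{\textsc{Proper Interval Deletion}}
\newcommand{\PIC}{\textsc{Proper Interval Completion}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{redrule}{Rule}

\title{Polynomial Kernels for Proper Interval Editing and Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a kernel with $O(k^2\log k)$ vertices for \PIE, which asks whether
at most $k$ edge insertions and deletions can turn a graph into a proper
interval graph, and a kernel with $O(k^2)$ vertices for \PID. Whether these
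two problems have polynomial kernels is an open problem from the survey of
Crespelle, Drange, Fomin, and Golovach~\cite{survey}. The same reduction
rules give a kernel with $O(k^2)$ vertices for \PIC, improving the $O(k^3)$
bound of Bessy and Perez~\cite{BP}. The algorithm is built on the vertex
modulator technique that Drange and Pilipczuk~\cite{DP} developed for
trivially perfect graphs.
\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a
fixed class by changing at most $k$ adjacencies. Each class gives three such
problems: \emph{completion}, where edges may only be added, \emph{deletion},
where they may only be removed, and \emph{editing}, where both are allowed.
If the class has finitely many minimal forbidden induced subgraphs, then all
three are fixed-parameter tractable by a theorem of Cai~\cite{Cai}.

Polynomial kernels are much rarer. A modification that destroys one
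forbidden subgraph may create another far from the original ones. Kratsch
and Wahlstr\"om~\cite{KW} turned this effect into a lower bound, and Cai and
Cai~\cite{CC} showed that such lower bounds hold for most classes defined by
one forbidden subgraph. Accordingly, the known kernels for editing problems
rely on structural descriptions of the target class. Examples include
cographs~\cite{GHPP}, trivially perfect graphs~\cite{DP}, threshold and
chain graphs~\cite{DDLS}, $3$-leaf powers~\cite{BPP}, and block
graphs~\cite{DPRT}.

\bigskip

This paper is about \emph{proper interval graphs}, the intersection graphs
of families of intervals in which no interval properly contains another.
Their edge modification problems model the correction of errors in the
physical mapping of DNA, and all three are NP-hard~\cite{GKS,GGKS,BBD}.
Since every induced cycle of length at least four is forbidden, Cai's
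theorem does not apply. Kaplan, Shamir, and Tarjan~\cite{KST} nevertheless
proved that the completion problem is fixed-parameter tractable, and
Bliznets et al.~\cite{BFPP} solved it in subexponential parameterized time.
Cao~\cite{Cao} gave algorithms running in time $O(4^k(n+m))$ for deletion
and $2^{O(k\log k)}(n+m)$ for editing.

Less is known about kernels. Bessy and Perez~\cite{BP} obtained a kernel
with $O(k^3)$ vertices for \PIC. Polynomial kernels are also known for
deleting vertices to get a proper interval graph~\cite{FSV,KCOLW} and, by
recent work of Sheng, Bai, and Xiao~\cite{SBX}, for \textsc{Interval
Completion}. Crespelle et al.~\cite{survey} ask whether \PID{} and \PIE{}
admit polynomial kernels, and to our knowledge this has remained open.

Deletions cause a difficulty that is absent from completion. A completion
keeps every clique and every path of the input, so a long path-like part of
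the graph stays in one piece. An editing set may cut such a part across,
split it lengthwise, or move some of its vertices to another place.

\paragraph{Our contribution.}
We answer the question positively for both problems.

\begin{theorem}\label{thm:edit}
\PIE{} has a proper kernel with $O(k^2\log k)$ vertices.
\end{theorem}

\begin{theorem}\label{thm:del}
\PID{} has a proper kernel with $O(k^2)$ vertices.
\end{theorem}

A kernel is \emph{proper} if it does not increase the parameter. Our rules
also improve the best known kernel for completion.

\begin{theorem}\label{thm:comp}
\PIC{} has a proper kernel with $O(k^2)$ vertices.
\end{theorem}

The starting point is an idea of Drange and Pilipczuk~\cite{DP}. Although
only edges may be modified, one computes a small set $X$ of \emph{vertices}
such that $G-X$ belongs to the target class. Two obstructions that share a
single vertex need different edits, so $X$ can be required to contain at
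least two vertices of every small obstruction. This constrains how $X$
attaches to $G-X$. One then marks the few places of $G-X$ where the
attachment changes and shrinks the regular parts between them. Drange et
al.~\cite{DDLS} followed the same plan for threshold and chain graphs.

In our setting $G-X$ is linearly ordered, and there are only $O(k)$ such
places. The parts between them are cliques, or \emph{strips} with no
neighbor in $X$. Our rules for these parts are counterparts of the rules for
$K$-joins and branches of Bessy and Perez~\cite{BP}, which apply to
completion only. Replacing a long branch by a gadget with the same minimum
cut was used for $3$-leaf powers~\cite{BPP} and for block
graphs~\cite{DPRT}. The main new ingredient is an exchange argument for
strips. Given two vertices of a strip that a solution does not touch, we
find a point between them beyond which the solution can be undone, at a cost
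of at most twice the number of edits between the two vertices. It follows
that only $O(\log k)$ untouched vertices are needed at each end of a strip.

\section{Preliminaries}

\subsection{Graphs and complexity}

\paragraph{Graphs.}
All graphs are finite, simple, and undirected. We write $N(v)$ and $N[v]$
for the open and closed neighborhoods of $v$. For a set $F$ of vertex pairs,
$G\triangle F$ is obtained from $G$ by flipping the adjacency of every pair
in $F$. Two vertices are \emph{twins} if they have the same closed
neighborhood, and a \emph{twin class} is a maximal set of pairwise twins. A
\emph{claw} is an induced $K_{1,3}$.

For a linear ordering of vertices we use the usual notation $[u,v]$,
$(u,v]$, and so on, for its intervals. A \emph{gap} is the place between two
consecutive vertices. Its \emph{width} is the number of edges that have one
end before it and one end after it.

\paragraph{Parameterized complexity.}
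A \emph{kernel} with $g(k)$ vertices is a polynomial-time algorithm that
maps an instance $(G,k)$ to an equivalent instance whose graph has at most
$g(k)$ vertices and whose parameter is bounded in terms of $k$. A reduction
rule is \emph{safe} if it produces an equivalent instance. To \emph{reject}
means to output a fixed no-instance with parameter $0$.

\subsection{Proper Interval Graphs}

\paragraph{Combinatorial properties.}
An ordering of $V(G)$ is an \emph{umbrella ordering} if every closed
neighborhood is an interval. Equivalently, $[u,w]$ is a clique for every
edge $uw$ with $u<w$.

\begin{proposition}[\cite{Roberts,DHH}]\label{prop:order}
A graph is a proper interval graph if and only if it has an umbrella
ordering, and one can be found in polynomial time. Any two umbrella
orderings of a connected graph list its twin classes in the same order or in
opposite orders.
\end{proposition}

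Given an umbrella ordering, let $\ell(v)$ and $r(v)$ be the first and the
last vertex of $N[v]$. The following facts are immediate from the
definition. The functions $\ell$ and $r$ are nondecreasing. The restriction
of the ordering to an induced subgraph is an umbrella ordering. Connected
components and twin classes are intervals, twins may be permuted freely, and
consecutive vertices of a component are adjacent. If a path has one end
before $w$ and the other after $w$, then it contains a vertex of $N[w]$.
Finally, the graph has no claw.

\begin{proposition}[\cite{HV}]\label{prop:approx}
There is a polynomial-time $6$-approximation algorithm for finding a
smallest set $X\subseteq V(G)$ such that $G-X$ is a proper interval graph.
\end{proposition}

The next lemma says that the cheapest way to separate the two ends of an
umbrella ordering is to cut at a gap. A statement of this kind also
underlies Cao's algorithm for \PID~\cite{Cao}.

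\begin{lemma}\label{lem:gap}
Let $a<b$ be vertices in an umbrella ordering. Color the vertices blue and
red so that all vertices up to $a$ are blue and all vertices from $b$ on are
red. Suppose there are $m$ edges $xy$ with $x<y$, $x$ blue, and $y$ red.
Then some gap between $a$ and $b$ has width at most $m$.
\end{lemma}

\begin{proof}
Among all such colorings take one that minimizes $m$ and, subject to that,
has the most blue vertices. It suffices to show that no red vertex $x$ is
immediately followed by a blue vertex $y$. Suppose otherwise. Then
$a<x<y<b$, so each of $x,y$ may be recolored.

Let $\mathrm{in}(w)$ be the number of blue neighbors of $w$ before $w$, and
let $\mathrm{out}(w)$ be the number of red neighbors of $w$ after $w$.
Recoloring $x$ shows that $\mathrm{out}(x)>\mathrm{in}(x)$, and recoloring
$y$ shows that $\mathrm{in}(y)\ge\mathrm{out}(y)$. The umbrella property
gives $\mathrm{in}(x)\ge\mathrm{in}(y)$ and
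$\mathrm{out}(y)\ge\mathrm{out}(x)$. These four inequalities are
contradictory.
\end{proof}

\paragraph{Computational problems.}
An \emph{editing set} for $G$ is a set $F$ of vertex pairs such that
$G\triangle F$ is a proper interval graph. Its elements are \emph{edits}.

\begin{center}
\begin{tabular}{|ll|}
\hline
\multicolumn{2}{|l|}{\PIE}\\
\textbf{Input:} & A graph $G$ and an integer $k\ge 0$.\\
\textbf{Parameter:} & $k$\\
\textbf{Question:} & Does $G$ have an editing set of size at most $k$?\\
\hline
\end{tabular}
\end{center}

Such a set is a \emph{solution}. In \PID{} we also require $F\subseteq
E(G)$, and in \PIC{} we require $F\cap E(G)=\emptyset$. A vertex is
\emph{touched} by $F$ if it belongs to an edit, so a solution touches at
most $2k$ vertices. An edge of $G$ \emph{survives} if it is not in $F$. The
case $k=0$ is solved by Proposition~\ref{prop:order}, so we assume $k\ge1$.

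\section{A Kernel for \PIE}\label{sec:edit}

In this section we prove Theorem~\ref{thm:edit}. There are three reduction
rules. Each decreases the number of vertices and leaves $k$ unchanged, and
after each application the algorithm starts again from the beginning.

Section~\ref{sec:mod} constructs a modulator $X$ of size $O(k)$ and an
umbrella ordering of $G-X$. Section~\ref{sec:blocks} shows that the
neighborhood in $X$ changes only $O(k)$ times along this ordering.
Section~\ref{sec:cliques} finds an irrelevant vertex in a large clique, and
Section~\ref{sec:strips} shortens long strips. Section~\ref{sec:size} bounds
the size of what remains.

\subsection{Modulator construction}\label{sec:mod}

Proper interval graphs are closed under induced subgraphs and disjoint
unions, so the first rule is safe.

\begin{redrule}\label{rule:comp}
If a connected component of $G$ is a proper interval graph, delete it.
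\end{redrule}

\begin{definition}[PI-modulator]
A set $X\subseteq V(G)$ is a \emph{PI-modulator} if $G-X$ is a proper
interval graph and every claw of $G$ has at least two vertices in $X$.
\end{definition}

\begin{lemma}\label{lem:mod}
In polynomial time we can find a PI-modulator $X$ with $|X|\le 9k$, or
correctly reject.
\end{lemma}

\begin{proof}
If $F$ is a solution, then deleting one end of each edit leaves a proper
interval graph. So we may reject unless Proposition~\ref{prop:approx}
returns a set $X$ of size at most $6k$. As long as some claw has at most one
vertex in $X$, add its vertices to $X$. Since $G-X$ has no claw, each step
adds exactly three vertices. Any two of the chosen claws share at most one
vertex, and every editing set has an edit inside each of them. Hence we may
reject if more than $k$ steps are made.
\end{proof}

Fix such a set $X$ and an umbrella ordering $\pi$ of $G-X$. We sort each
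twin class of $G-X$ by neighborhoods in $X$, so that vertices outside $X$
that are twins in $G$ appear consecutively. Unless stated otherwise, the
symbols $<$, $\ell$, $r$, as well as intervals, gaps, and widths, refer to
$\pi$ and $G-X$.

\subsection{Bounding the number of blocks}\label{sec:blocks}

A subset of $V(G)\setminus X$ is \emph{uniform} if all its vertices have the
same neighborhood in $X$. A \emph{block} is a maximal uniform interval.

\begin{lemma}\label{lem:blocks}
If $(G,k)$ is a yes-instance, then there are at most $106k+1$ blocks.
\end{lemma}

\begin{proof}
Let $F$ be a solution and let $\sigma$ be an umbrella ordering of
$G\triangle F$. Let $Y$ consist of $X$ and the touched vertices, and let
$U=V(G)\setminus Y$. Then $|Y|\le 11k$, and both $\pi$ and $\sigma$ restrict
to umbrella orderings of $G[U]$. A \emph{break} is a pair of vertices that
are consecutive in $\sigma|_U$ and have different neighborhoods in $Y$. For
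each $y\in Y$, the set $N_G(y)\cap U$ is an interval of $\sigma|_U$. Hence
there are at most $22k$ breaks.

A \emph{change} is a pair of vertices that are consecutive in $\pi$ and have
different neighborhoods in $X$. We show that there are at most $106k$
changes. At most $4k$ of them contain a touched vertex. Every other change
lies in $U$ and is of one of three kinds.

\emph{Its vertices lie in different components of $G[U]$.} One of the two
components has a neighbor in $X$. A vertex of $X$ has neighbors in at most
two components of $G[U]$, because no claw has exactly one vertex in $X$. So
at most $18k$ components have a neighbor in $X$, and each takes part in at
most two changes of this kind. This gives at most $36k$ changes.

\emph{Its vertices lie in different twin classes $C,C'$ of one component of
$G[U]$.} These classes are consecutive in $\pi|_U$, and hence in $\sigma|_U$
by Proposition~\ref{prop:order}. So $C\cup C'$ contains a break. The pair
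$C,C'$ determines the change, and a break lies in at most two unions of
consecutive classes. This gives at most $44k$ changes.

\emph{Its vertices lie in the same twin class $C$ of $G[U]$.} Suppose the
vertices of $C$ have $j$ different neighborhoods in $Y$. Then $C$ contains
at least $j-1$ breaks. Vertices of $C$ with the same neighborhood in $Y$ are
twins in $G$, so they are consecutive in $\pi|_U$. Thus $C$ contains at most
$j-1$ changes. This gives at most $22k$ changes.
\end{proof}

From now on $\beta$ is the number of blocks. The algorithm rejects if
$\beta>106k+1$.

\subsection{Clique reduction}\label{sec:cliques}

Let $B$ be an interval that is a clique. A vertex outside $X\cup B$ is a
\emph{splitter} of $B$ if it has both a neighbor and a non-neighbor in $B$.
It is a \emph{left} or a \emph{right} splitter according to whether it
precedes or follows $B$. We call $B$ \emph{tidy} if each of the following
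sets is uniform: $B$ itself, the set of left splitters, and the set of right
splitters. Every subinterval of a tidy clique is tidy.

\begin{redrule}\label{rule:clique}
If $B$ is a tidy clique with $4k+3$ vertices, delete its middle vertex $z$.
\end{redrule}

\begin{lemma}\label{lem:clique-safe}
Rule~\ref{rule:clique} is safe.
\end{lemma}

\begin{proof}
A solution for $G$ restricts to a solution for $G-z$. Conversely, let $F$ be
a solution for $G-z$, let $H=(G-z)\triangle F$, and let $\sigma$ be an
umbrella ordering of $H$. There are $2k+1$ vertices of $B$ on each side of
$z$, so we can choose untouched $a,b\in B$ with $a<z<b$. If $z$ is a twin of
$a$ or $b$ in $G$, we add $z$ to $H$ as a twin of that vertex, and $F$ is a
solution for $G$. So assume that it is not.

Taking neighborhoods in $G$, put
\[
L=N[a]\setminus N[b],\qquad C=N[a]\cap N[b],\qquad R=N[b]\setminus N[a],
\]
and let $D$ be the open interval $(a,b)$. As $B$ is a uniform clique,
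$L=[\ell(a),\ell(b))$ consists of left splitters and $R=(r(a),r(b)]$
consists of right splitters. In particular, $L$ and $R$ are uniform. There
is no edge of $G$ between $L$ and $R$, and
\begin{equation}\label{eq:D}
C\subseteq N_G[y]\subseteq L\cup C\cup R\qquad\text{for all }y\in D.
\end{equation}

Reverse $\sigma$ if necessary, so that $a$ precedes $b$. Let $Z$ consist of
$D$ and all vertices that lie strictly between $a$ and $b$ in $\sigma$. Then
$z\in Z\subseteq C$. Since $a$ and $b$ are untouched, the restriction of
$\sigma$ to $H-Z$ has the form
\[
P_1,\ L,\ C_1,\ a,\ b,\ C_2,\ R,\ P_2,
\]
where $C_1,C_2\subseteq C$, and $P_1,P_2$ contain no neighbor of $a$ or $b$.
We first reorder $L$ and $R$, and then insert $Z$ between $a$ and $b$.

\medskip\noindent\emph{Reordering.}
In $H-Z$ the set $L$ is a clique, is complete to $C_1\cup\{a\}$, and has no
neighbor from $b$ onwards. Each $w\in P_1$ is adjacent to the vertices in
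the first $h(w)$ positions of $L$, for some number $h(w)$. Reassign the
vertices of $L$ to these positions in the order $\pi$. The resulting graph
is isomorphic to $H-Z$, and only pairs between $P_1$ and $L$ have changed.

The neighbors of $w\in P_1$ in $L$, in the graph $G$, form an initial
interval of $L$ in $\pi$. For $w\in X$ this holds because $L$ is uniform.
For $w\notin X$ it holds because $w<\ell(a)$ or $w>r(b)$. Let $d(w)$ be the
length of this interval. There are now exactly $|d(w)-h(w)|$ edits between
$w$ and $L$, and there were at least as many before. Reorder $R$
symmetrically.

\medskip\noindent\emph{Insertion.}
We make every $y\in Z$ adjacent to all of $C\setminus\{y\}$, to its
$G$-neighbors in $L\cup R$, and to nothing else. This creates no new edit.
Indeed, by~\eqref{eq:D} a vertex of $D$ gets exactly its neighborhood in
$G$. A vertex $y\in Z\setminus D$ lies between $a$ and $b$ in $\sigma$, so
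we already had $C\setminus\{z\}\subseteq N_H[y]\subseteq L\cup C\cup R$.

In $G$, every $y\in C$ is adjacent to a final interval of $L$ and to an
initial interval of $R$. Let $\lambda(y)$ and $\rho(y)$ be their lengths. If
we can order $Z$ so that $\lambda$ is nonincreasing and $\rho$ is
nondecreasing, then placing $Z$ between $a$ and $b$ in this order makes all
closed neighborhoods intervals, and we are done. Sorting by $\rho-\lambda$
achieves this unless two vertices $y,y'\in Z$ \emph{conflict}, meaning that
$\lambda(y)>\lambda(y')$ and $\rho(y)>\rho(y')$.

Suppose $y$ and $y'$ conflict. A vertex of $C\setminus(X\cup D)$ has
$(\lambda,\rho)=(|L|,0)$ or $(0,|R|)$, so it is in no conflict. Thus
$y,y'\in X\cup D$. Choose $w\in L$ and $w'\in R$ that are adjacent in $G$ to
$y$ but not to $y'$. If one of $y,y'$ is in $D$, then $yy'\in E(G)$
by~\eqref{eq:D}. So $\{y,y',w,w'\}$ is a claw with at most one vertex in
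$X$, which is impossible in a PI-modulator.

Hence $y,y'\in X$, and $z$ is in no conflict. By uniformity, $y$ is complete
to $L\cup R$, the vertex $y'$ has no neighbor in $L\cup R$, and both $L$ and
$R$ are nonempty. As $z$ conflicts with neither $y$ nor $y'$, we get that
$(\lambda(z),\rho(z))$ is $(|L|,0)$ or $(0,|R|)$. Then $z$ is a twin of $a$
or $b$, contrary to our assumption.
\end{proof}

\begin{lemma}\label{lem:clique-count}
If Rule~\ref{rule:clique} does not apply, then any $N$ pairwise disjoint
intervals that are uniform cliques contain at most $(4k+2)(N+2\beta)$
vertices in total.
\end{lemma}

\begin{proof}
For each block $[f,g]$, mark the gap just after $r(g)$ and the gap just
before $\ell(f)$. Splitting the given intervals at the marked gaps yields at
most $N+2\beta$ pieces. It suffices to show that each piece $B$ is tidy.

Suppose two left splitters $y<y'$ of $B$ lie in different blocks, and let
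$g$ be the last vertex of the block of $y$. Then $r(y)\le r(g)\le r(y')$.
Both $r(y)$ and $r(y')$ lie in $B$, and neither is its last vertex. So the
marked gap after $r(g)$ lies inside $B$, a contradiction. Right splitters
are symmetric.
\end{proof}

\subsection{Strip reduction}\label{sec:strips}

A \emph{strip} is an interval that induces a connected graph and has no
neighbor in $X$. In this section we use the constants
\[
J=\lfloor\log_{3/2}k\rfloor+2,\qquad T=2J+1 .
\]
Note that $(3/2)^{J-1}>k$.

We divide the two ends of a strip $S$ into \emph{zones}. The first left zone
consists of the first $2k+1$ vertices of $S$. If $s$ is the last vertex of a
left zone, we skip the two cliques $(s,r(s)]$ and $(r(s),r(r(s))]$ and take
the next $2k+1$ vertices as the next left zone. We stop when we have $T$
left zones or when $S$ is exhausted. Right zones are defined symmetrically.

Suppose $T$ left zones and $T$ right zones fit in $S$. Let $t$ be the last
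vertex in a left zone and $t'$ the first vertex in a right zone. The strip
is \emph{long} if more than $2k+2$ vertices lie after $r(r(t))$ and before
$\ell(\ell(t'))$.

\begin{redrule}\label{rule:strip}
Let $S$ be a long strip. Let $\mu$ be the minimum width of a gap between $t$
and $t'$, or $k+1$ if that is smaller. Replace the vertices strictly between
$r(t)$ and $\ell(t')$ by two new cliques $Q$ and $Q'$ of size $k+1$, listed
in this order. Make $Q$ complete to $(t,r(t)]$, make $Q'$ complete to
$[\ell(t'),t')$, and join the last vertex of $Q$ to the first $\mu$ vertices
of $Q'$.
\end{redrule}

Let $G'$ be the resulting graph. The modified ordering is an umbrella
ordering of $G'-X$, and $S$ becomes a strip of $G'$. We keep the same zones
in $G'$. The two graphs have the following properties.
\begin{enumerate}[(S1)]
\item Every vertex outside $(t,t')$ has the same neighborhood in $G$ and
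$G'$. In both graphs, vertices from different zones have disjoint closed
neighborhoods.
\item Let $a\le t$ and $b\ge t'$ be vertices of the strip, and let
$\gamma\le k$. Then $G-X$ has a gap of width at most $\gamma$ between $a$
and $b$ if and only if $G'-X$ has one.
\end{enumerate}
Property (S1) holds by construction. For (S2), the gaps up to and including
the one just after $t$ keep their widths, and so do the corresponding gaps
on the right. The gap between $Q$ and $Q'$ has width $\mu$. Every other gap
of $G'-X$ between $t$ and $t'$ has width at least $k+1$. For example, a gap
with $j$ vertices of $Q$ before it, where $0\le j\le k$, has width at least
$(j+1)(k+1-j)$, because $(t,r(t)]$ is nonempty.

\subsubsection{Anchors and segments}

We prove both directions of safeness at once. Let $\{G_1,G_2\}=\{G,G'\}$,
let $F$ be a solution for $(G_1,k)$, and let $\sigma$ be an umbrella
ordering of $H=G_1\triangle F$. Our goal is to find a solution for
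$(G_2,k)$. Until the end of Section~\ref{sec:strips}, the symbols $<$,
$\ell$, $r$, and $N$ refer to $G_1$ unless stated otherwise.

Choose an untouched vertex in each zone. We call these vertices
$c_1<\dots<c_{2T}$ the \emph{anchors}. The sets $N[c_i]$ are pairwise
disjoint, and each is an interval both of the ordering of $G_1-X$ and of
$\sigma$. The two \emph{sides} of an anchor $c$ are the set of vertices that
precede $c$ in $\sigma$ and the set of those that follow it. We often use
the following fact.
\begin{equation}\label{eq:star}
\text{An edge of $H$ joining the two sides of an anchor $c$ has both ends in
$N[c]$.}
\end{equation}

\emph{Segment} $i$ is the interval $[c_i,c_{i+1}]$, and $e_i$ is the number
of edits with both ends in it. No edit is counted for two segments. A
segment is \emph{linked} if it contains a path of surviving edges from $c_i$
to $c_{i+1}$, and \emph{broken} otherwise.

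\begin{lemma}\label{lem:segments}
\begin{enumerate}[(a)]
\item If segments $i$ and $i+1$ are linked, then $c_{i+1}$ lies between
$c_i$ and $c_{i+2}$ in $\sigma$.
\item If segment $i$ is broken, then it contains a gap of width at most
$e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The path in segment $i$ avoids $N[c_{i+2}]$, so $c_{i+2}$ does not lie
between $c_i$ and $c_{i+1}$ in $\sigma$. Symmetrically, $c_i$ does not lie
between $c_{i+1}$ and $c_{i+2}$.

(b) Color blue the vertices up to $c_i$ and the vertices that are reachable
from $c_i$ by surviving edges inside the segment. Color the rest of $G_1-X$
red. Since anchors are untouched, $N[c_i]$ is blue and $N[c_{i+1}]$ is red.
Consider an edge $xy$ with $x<y$, $x$ blue, and $y$ red. If $x\le c_i$ then
$y\in N[c_i]$, and if $y\ge c_{i+1}$ then $x\in N[c_{i+1}]$. Both are
impossible. So the edge lies in the segment, and therefore it does not
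survive. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\subsubsection{Undoing the solution inside a strip}

We want to discard all edits in the middle of the strip and attach the
restored part to the rest of $H$. The following notion describes a place of
attachment and its cost.

\begin{definition}[Port]
A \emph{left port} consists of an anchor $v\in\{c_2,\dots,c_T\}$, a vertex
$p$ with $c_1<p\le\ell(v)$, and one side of $v$, called the \emph{kept
side}. A surviving edge $zy$ with $z<p\le y$ is \emph{lost}, unless $z$ is
on the kept side and $y\in N[v]$. \emph{Right ports} and their lost edges
are defined symmetrically.
\end{definition}

\begin{lemma}\label{lem:glue}
Take a left port $(v,p)$ and a right port $(v',p')$ with $\xi$ lost edges in
total. Let $f$ be the number of edits with both ends in $M=[p,p']$.
\begin{enumerate}[(a)]
\item If at least one of $v,v'$ is not on the kept side of the other, then
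$G_2$ has an editing set of size at most $|F|-f+\xi$.
\item If $G_2-X$ has a gap of width at most $\gamma$ between $v$ and $v'$,
then $G_2$ has an editing set of size at most $|F|-f+\xi+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_2$ be the interval $[p,p']$ of $G_2-X$, and let
$O=V(G_1)\setminus M=V(G_2)\setminus M_2$. By (S1), the two graphs have the
same edges incident to $O$. Let $K$ be the set of vertices of $M$ that have
a neighbor before $p$. It is a clique and an initial interval of both $M$
and $M_2$, and it ends before $v$.

For $z\in O$ define two numbers.
\begin{itemize}
\item If $z<p$, then its neighbors in $M$ form an initial interval of $K$,
and $d(z)$ is the length of this interval. Otherwise $d(z)=0$.
\item If $z$ is on the kept side of $v$, then $s(z)=|N_H(z)\cap N[v]|$.
Otherwise $s(z)=0$.
\end{itemize}
Put $h(z)=\min(|K|,s(z))$. Define $K'$, $d'$, $s'$, and $h'$ symmetrically
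at the right port. Let $H^*$ be obtained from the disjoint union of $H[O]$
and $G_2[M_2]$ by joining each $z\in O$ to the first $h(z)$ vertices of $K$
and to the last $h'(z)$ vertices of $K'$.

\medskip\noindent\emph{The number of edits.}
Inside $O$, the graph $H^*$ differs from $G_2$ exactly in the edits of $F$.
Inside $M_2$ the two graphs agree. Between $z\in O$ and $M_2$ they differ in
at most $|d(z)-h(z)|+|d'(z)-h'(z)|$ pairs. Since $d(z)\le|K|$, we have
$|d(z)-h(z)|\le|d(z)-s(z)|$.

In $G_1$, the vertex $z$ has at most $d(z)$ neighbors in $N[v]$. So
$s(z)-d(z)$ is at most the number of edges that $F$ adds between $z$ and
$N[v]$. In the other direction, each of the $d(z)$ edges from $z$ to $K$ is
deleted by $F$, or is lost, or is counted in $s(z)$. Thus $|d(z)-h(z)|$ is
at most the number of edits between $z$ and $K\cup N[v]$ plus the number of
edges at $z$ lost at the left port. The same holds on the right, and
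$K\cup N[v]$ is disjoint from $K'\cup N[v']$. Altogether, $H^*$ and $G_2$
differ in at most $|F|-f+\xi$ pairs.

\medskip\noindent\emph{The umbrella ordering.}
Removing $N[v]$ and $N[v']$ from $\sigma$ leaves three intervals, possibly
empty. They divide $O$ into three \emph{parts}, and by~\eqref{eq:star} there
is no edge of $H$ between different parts. Let $A$ be the part whose
interval borders $N[v]$ on the kept side of $v$, and define $A'$ likewise
for $v'$. A vertex of $O\setminus A$ on the kept side of $v$ lies beyond
$N[v']$, so by~\eqref{eq:star} it has no $H$-neighbor in $N[v]$. Hence $h$
vanishes outside $A$, and $h'$ vanishes outside $A'$.

List $A$ along $\sigma$ or its reverse, in the direction of $v$. By the
umbrella property of $\sigma$, the function $h$ is nondecreasing along this
list, and a vertex with $h(z)>0$ is adjacent in $H$ to all later vertices of
$A$. Moreover, $K$ is a clique and an initial interval of $M_2$. So if this
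list is placed immediately before $M_2$, then adding the edges between $A$
and $K$ keeps all closed neighborhoods intervals. The symmetric statement
holds for $A'$ and $K'$.

Under the assumption of (a), the parts $A$ and $A'$ come from different
intervals. Listing $A$, then $M_2$, then $A'$, and then the third part gives
an umbrella ordering of $H^*$. This proves (a), and it also proves (b)
whenever the assumption of (a) holds.

Otherwise both $A$ and $A'$ are the middle part. Split $M_2$ at the gap
given in (b) into an initial interval $M^-\supseteq K$ and a final interval
$M^+\supseteq K'$. Delete from $H^*$ the at most $\gamma$ edges between
them. List $M^+$, then $A$ in the direction from $v'$ to $v$, then $M^-$,
and then the other two parts. This is an umbrella ordering of the resulting
graph.
\end{proof}

It remains to find ports with few lost edges. The choice $p=\ell(v)$ does
not suffice, since a few misplaced vertices may have very many neighbors in
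$N[v]$. We choose $p$ by a ballot argument instead.

\begin{lemma}\label{lem:port}
Let $1\le j<T$. There is a left port with anchor $c_{j+1}$ whose kept side
contains $c_j$ and which has at most $2e_j$ lost edges. The symmetric
statement holds for right ports.
\end{lemma}

\begin{proof}
Write $u=c_j$ and $v=c_{j+1}$. Keep the side of $v$ that contains $u$. Call
the vertices on this side blue and those on the other side red. All of
$N[u]$ is blue, since it is an interval of $\sigma$ that avoids $v$.

For $q\in[\ell(u),\ell(v)]$, let $\varphi(q)$ be the number of blue vertices
minus the number of red vertices in $[\ell(u),q)$. Choose $p$ to maximize
$\varphi$. As $N[u]$ is blue and $r(u)<\ell(v)$, we have $p>r(u)$.

Call an edge $zy$ of $G_1$ \emph{crossing} if $z<p\le y$. For such an edge,
$z\notin N[v]$, $z\ge\ell(u)$, and $y<v$. If its ends have different colors,
then by~\eqref{eq:star} it does not survive. Let $m$ be the number of
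crossing edges with $z$ blue and $y$ red. For each of them $y>r(u)$, and so
$z>u$. These edges therefore lie in segment $j$, and $m\le e_j$.

A lost edge survives, so its ends have the same color. Either both ends are
red, or both are blue and $y<\ell(v)$. We bound each kind by $m$.

Let $y\ge p$ be a red end of a crossing edge. Its neighbors before $p$ form
the interval $[\ell(y),p)$. Since $\varphi(\ell(y))\le\varphi(p)$, this
interval has no more red vertices than blue ones. Summing over $y$ shows
that at most $m$ crossing edges have two red ends.

Let $z<p$ be blue. Its neighbors in $[p,\ell(v))$ form an interval $[p,q)$
with $p\le q\le\ell(v)$. Since $\varphi(q)\le\varphi(p)$, this interval has
no more blue vertices than red ones. Summing over $z$ shows that at most $m$
crossing edges have two blue ends and $y<\ell(v)$.
\end{proof}

\begin{lemma}\label{lem:strip-safe}
Rule~\ref{rule:strip} is safe.
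\end{lemma}

\begin{proof}
There are $2T-1=4J+1$ segments. Segment $2J+1$ is the \emph{central} one. We
divide the others into four groups of $J$ consecutive segments. The groups
$1,\dots,J$ and $3J+2,\dots,4J+1$ are \emph{outer}. The groups
$J+1,\dots,2J$ and $2J+2,\dots,3J+1$ are \emph{inner}.

Call a segment $j$ of a group \emph{cheap} if $2e_j$ is at most the total
number of edits in those segments of its group that are closer to the
center. We claim that every group has a cheap segment. Consider the group
$1,\dots,J$, the others being analogous, and let $E_j=e_j+\dots+e_J$. If no
segment is cheap, then $E_J\ge1$ and $E_j>\frac32E_{j+1}$ for all $j<J$.
Hence $k\ge E_1\ge(3/2)^{J-1}$, contradicting the choice of $J$.

Apply Lemma~\ref{lem:port} to a cheap segment. The segments of its group
that are closer to the center will lie inside $M$. So the number of edges
lost at this port is at most the number of edits that this group contributes
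to $f$.

\emph{Case 1: the central segment and all inner segments are linked.} Take
the two ports from cheap segments of the inner groups. Then $\xi\le f$. By
Lemma~\ref{lem:segments}(a), the anchors $c_{J+1},\dots,c_{3J+2}$ appear in
$\sigma$ in this order or in the opposite one. The kept side of $v$ contains
the preceding anchor, so it does not contain $v'$.
Lemma~\ref{lem:glue}(a) gives a solution for $(G_2,k)$.

\emph{Case 2: some central or inner segment $i$ is broken.} Take the two
ports from cheap segments of the outer groups. Segment $i$ lies inside $M$
and is in neither outer group, so $\xi+e_i\le f$. By
Lemma~\ref{lem:segments}(b) and (S2), the graph $G_2-X$ has a gap of width
at most $e_i$ between $c_{J+1}$ and $c_{3J+2}$, and hence between $v$ and
$v'$. Lemma~\ref{lem:glue}(b) gives a solution for $(G_2,k)$.
\end{proof}

\subsection{The size of the kernel}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
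The algorithm applies Rule~\ref{rule:comp}, computes $X$ and $\pi$, and
checks the number of blocks. It then tries Rule~\ref{rule:clique} on every
interval and Rule~\ref{rule:strip} on every maximal strip. Each of these
steps takes polynomial time, and there are at most $|V(G)|$ restarts. The
rejections are correct by Lemmas~\ref{lem:mod} and~\ref{lem:blocks}, and the
rules are safe by Lemmas~\ref{lem:clique-safe} and~\ref{lem:strip-safe}.
Suppose that the instance has not been rejected and that no rule applies.

Consider a block with a neighbor $x\in X$. Partition it greedily from the
left into maximal intervals that are cliques. The first vertices of these
intervals are pairwise nonadjacent. There are at most two of them, since
three would form a claw with $x$. So the blocks with a neighbor in $X$ form
at most $2\beta$ uniform cliques.

By Rule~\ref{rule:comp}, every component of $G-X$ has a neighbor in $X$. A
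vertex of $X$ has neighbors in at most two of these components, so there are
at most $18k$ of them. The remaining blocks thus split into at most
$\beta+18k=O(k)$ maximal strips. None of these strips is long. Hence each is
covered by at most $2T$ zones, at most $2T$ cliques skipped from the left,
at most $2T$ cliques skipped from the right, and at most $2k+2$ further
vertices.

The zones and the further vertices contribute $O(Tk^2)$ vertices in total.
Apply Lemma~\ref{lem:clique-count} to each of the three families of cliques:
those from blocks with a neighbor in $X$, those skipped from the left, and
those skipped from the right. The skipped cliques are taken within their
strips, so each family consists of $O(Tk)$ disjoint uniform cliques and has
$O(Tk^2)$ vertices. Together with $|X|\le9k$, this gives
\[
|V(G)|=O(Tk^2)=O(k^2\log k).\qedhere
\]
\end{proof}

\section{Kernels for \textsc{Proper Interval Completion/Deletion}}

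For Theorems~\ref{thm:del} and~\ref{thm:comp} we run the same algorithm with
$T=3$. The count in Section~\ref{sec:size} then gives $O(k^2)$ vertices, so
only correctness needs to be checked.

Rule~\ref{rule:comp} is clearly safe for both problems.
Lemmas~\ref{lem:mod} and~\ref{lem:blocks} reject only instances that have no
editing set of size at most $k$. In the proof of
Lemma~\ref{lem:clique-safe}, new edits arise only in the reordering step.
There $h(w)\le d(w)$ if $F$ only deletes edges, and $h(w)\ge d(w)$ if $F$
only adds edges. So the new edits are of the same kind as the old ones, and
Rule~\ref{rule:clique} is safe for both problems.

For Rule~\ref{rule:strip} we keep the notation of Section~\ref{sec:strips},
now with six anchors. Lemmas~\ref{lem:segments} and~\ref{lem:glue} do not
depend on the value of $T$. We need two observations about the proof of
Lemma~\ref{lem:glue}.
\begin{itemize}
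\item If $F$ only deletes edges, then $h(z)\le s(z)\le d(z)$ for all $z$,
and likewise on the right. So the new editing set only deletes edges.
\item If $F$ only adds edges and $\xi=0$, then $h(z)\ge d(z)$ for all $z$,
and likewise on the right. So the editing set from part (a) only adds edges.
\end{itemize}

\begin{lemma}\label{lem:strip-comp}
Rule~\ref{rule:strip} with $T=3$ is safe for \PIC.
\end{lemma}

\begin{proof}
All edges survive, so all segments are linked. By
Lemma~\ref{lem:segments}(a), the anchors appear in $\sigma$ in the order
$c_1,\dots,c_6$ or in the opposite one.

Take the left port with $v=c_2$ and $p=\ell(v)$ that keeps the side
containing $c_1$. The interval $[\ell(c_1),p)$ induces a connected subgraph
of $H$ and avoids $N[v]$, so it lies on the kept side. Every edge $zy$ of
$G_1$ with $z<p\le y$ has $z$ in this interval and $y$ in $N[v]$. Thus no
edge is lost. Take the symmetric right port at $c_5$, and apply
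Lemma~\ref{lem:glue}(a).
\end{proof}

\begin{lemma}\label{lem:strip-del}
Rule~\ref{rule:strip} with $T=3$ is safe for \PID.
\end{lemma}

\begin{proof}
Here $H$ is a subgraph of $G_1$. We choose the left end of $M$ according to
whether segment $2$ is linked. The right end is chosen symmetrically, using
segment $4$.

\emph{Segment $2$ is linked.} Take the left port with $v=c_2$ and
$p=\ell(v)$ that keeps the side not containing $c_3$. We claim that no edge
is lost. Let $zy$ be a surviving edge with $z<p\le y$. Then $y\in N[v]$.
Suppose that $z$ is on the same side of $v$ as $c_3$. As $y\notin N[c_3]$,
fact~\eqref{eq:star} shows that $z$ is not beyond $c_3$. So $z$ lies between
$v$ and $c_3$ in $\sigma$. It is then adjacent in $H$ to a vertex of the
path that links segment $2$. This is impossible, because $z<\ell(v)$ has no
neighbor in $[v,c_3]$ in $G_1$.

\emph{Segment $2$ is broken.} In this case we detach the left end
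completely. Put $v=c_3$. Among the vertices up to $v$, let $M$ and $M_2$
contain exactly those vertices of segment $2$ that are not reachable from
$c_2$ by surviving edges inside the segment. These include all neighbors of
$v$ before $v$. As in the proof of Lemma~\ref{lem:segments}(b), no surviving
edge joins $M$ to a vertex $z\notin M$ with $z<v$.

Although $M$ need not be an interval, the proof of Lemma~\ref{lem:glue} goes
through with $K=\emptyset$ and $h=0$ at this end, and with no lost edges
there. Indeed, the pairs between such vertices $z$ and $M_2$ are nonadjacent
in $H^*$, as they were in $H$, so they cause no new edits. Also, $G_2[M_2]$
inherits an umbrella ordering from $G_2-X$. Since nothing is attached at
this end, we may declare the kept side of $v$ to be the one not containing
$v'$.

In both cases, and at both ends, no edge is lost. If segment $2$ or segment
$4$ is broken, then Lemma~\ref{lem:glue}(a) applies by the choice of the
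kept side. If segments $2$, $3$, and $4$ are all linked, then
Lemma~\ref{lem:segments}(a) shows that $v'=c_5$ is on the same side of
$v=c_2$ as $c_3$, and Lemma~\ref{lem:glue}(a) applies again. In the
remaining case segment $3$ is broken. Then Lemma~\ref{lem:segments}(b) and
(S2) allow us to apply Lemma~\ref{lem:glue}(b) with $\gamma=e_3\le f$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:del} and~\ref{thm:comp}.

\section{Conclusion}

All three edge modification problems for proper interval graphs admit
polynomial kernels, and one set of rules serves for all of them.
Table~\ref{tab:summary} lists the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Problem & Previously & This paper\\
\hline
\PIC & $O(k^3)$~\cite{BP} & $O(k^2)$\\
\PID & open~\cite{survey} & $O(k^2)$\\
\PIE & open~\cite{survey} & $O(k^2\log k)$\\
\end{tabular}
\caption{Numbers of vertices in kernels for proper interval edge
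modification.}
\label{tab:summary}
\end{table}

We have no evidence that these bounds are tight, and we leave three
questions.
\begin{itemize}
\item Can the logarithmic factor for \PIE{} be removed? It comes only from
the search for a cheap segment in Lemma~\ref{lem:strip-safe}.
\item Does any of the three problems have a kernel with $o(k^2)$ vertices?
Our rules may leave $\Theta(k)$ cliques of size $\Theta(k)$, so new rules
would be needed.
\item Does the exchange argument for strips extend to other classes defined
by orderings, such as proper circular-arc graphs or bipartite permutation
graphs?
\end{itemize}

\end{document}
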